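\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,fullpage,times}
\usepackage[numbers]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cfr}{\textsc{Cycle-Free Reviewing}}

\title{Combating Collusion Rings Costs a Bounded Number of Vetoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer, Bredereck, and Nichterlein [AAAI~'22] showed that it is NP-hard to assign papers to reviewers without short review cycles, but that this is always possible if the minimum degrees of the qualification graph are linear in the size of the conference. We prove a guarantee that needs no density assumption and also covers weights. Suppose that papers have at most $\Delta$ authors and agents write at most $c$ reviews. Then forbidding review cycles of length at most $z$ costs no more than letting each paper veto $K=\sum_{i=2}^{z}\Delta^ic^{i-1}$ of its potential reviewers. More precisely, a deterministic auction computes such vetoes together with a cycle-free assignment that has maximum weight among \emph{all} assignments respecting them, unless the vetoes leave no assignment at all.

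As consequences, we obtain cycle-free assignments in qualification graphs of constant degree, randomized cycle-free assignments with bounded marginals, and an average-degree condition that answers a question of Boehmer et al. A second algorithm handles instances without spare reviewing capacity and strengthens their theorem there as well. On the negative side, for fixed $z$ our value of $K$ is optimal up to a factor of $O(\log(c\Delta))$.
\end{abstract}

\section{Introduction}
\citet{littman} warned that groups of authors undermine conference reviewing by arranging to evaluate each other's submissions. The simplest such arrangement is a \emph{review cycle}: each member reviews a paper of the next one, and the last member reviews a paper of the first. Large conferences already try to avoid cycles of length two~\citep{leyton}. Program chairs would thus like to know when short cycles can be excluded, and how much of the assignment's quality this costs.

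\citet{bbn} formalized this task as \cfr{} and proved it NP-hard in several restricted settings. Their main positive result says that a greedy algorithm with swaps succeeds if the minimum number of papers per qualified agent and the minimum number of qualified agents per paper have a weighted sum exceeding the number of papers by a certain margin. This requires a dense qualification graph, while at a large conference most reviewers are competent for only a small share of the submissions. Moreover, the result is sensitive to single outliers and says nothing about weights. We address these three limitations by comparing cycle-free assignments with ordinary assignments in a slightly smaller qualification graph.

\subsection{Related Work}
Closest to our work is \citet[Theorem~5]{bbn}, which we restate in Section~\ref{sec:prelim}. To our knowledge, it is the best existence guarantee stated for \cfr{} so far. We reuse its count of the agents that would close a cycle. Earlier, \citet{guo} gave heuristics for the problem. \citet{leyton} and \citet{cui} discourage cycles of length two through penalty terms. \citet{jecmen} instead limit the probability of each agent--paper pair, and \citet{xing} study the combination of both defenses experimentally.

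Review cycles can also be treated as conflicts in the sense of \citet{dp} and \citet{glock}, who find hypergraph matchings that avoid forbidden submatchings. For one review per paper and agent, fixed $z$, and bounded numbers of authors per paper and papers per author, the bipartite theorem of \citet{dp} already applies to sparse instances. It yields a cycle-free assignment if each agent is qualified for at most $D$ papers and each paper has at least $D+D^{1-\alpha}$ qualified agents, for some small $\alpha>0$ and all sufficiently large $D$. Their theorem covers far more general conflicts than ours. For review cycles, however, our Corollary~\ref{cor:sparse} replaces the surplus $D^{1-\alpha}$ by the constant $K$ and needs no asymptotic assumption on~$D$.

Our main algorithm is an ascending auction in the tradition of \citet{dgs} and \citet{bertsekas}, and its price analysis is the usual one. The new point is that the set of permitted bids may change in every step, and that these changing restrictions can be replaced at the end by one fixed set of vetoes.

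\subsection{Outline and Contributions}
We give lower bounds and two algorithms. Below, $d$ is the number of reviews per paper, and $\Delta$, $c$, and $K$ are as in the abstract.

First, in Section~\ref{sec:negative}, we show what cannot be guaranteed. Large regular degrees alone do not suffice (Proposition~\ref{pr:regular}). Moreover, there are no-instances that still have an ordinary assignment whenever each paper vetoes $\Omega(K/\log(c\Delta))$ agents (Theorem~\ref{th:lower}).

Second, in Sections~\ref{sec:auction} and~\ref{sec:conseq}, we prove our main result, that $K$ vetoes per paper pay for $z$-cycle freeness (Theorem~\ref{th:main}). It depends neither on the size of the conference nor on the number of papers per author. Its main consequences are:
\begin{enumerate}
\item For any $D\ge d$, it suffices that each paper has at least $D+K$ qualified agents and each agent is qualified for at most $cD/d$ papers (Corollary~\ref{cor:sparse}).
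\item Well-spread fractional assignments with some spare capacity can be rounded to cycle-free ones, nearly preserving their weight or their marginals (Corollary~\ref{cor:round}).
\item \citet{bbn} asked whether minimum degrees can be replaced by average degrees. For agents this is possible after a necessary correction, whereas for papers some minimum degree must remain (Corollary~\ref{cor:avg}).
\end{enumerate}

Third, in Section~\ref{sec:tight}, we give a Hall-type condition that also applies if the supply of reviews equals the demand (Theorem~\ref{th:tight}). It contains the theorem of \citet{bbn} as a special case, with smaller error terms (Corollary~\ref{cor:sequence}).

\section{Preliminaries}\label{sec:prelim}
We use the model of \citet{bbn}; Table~\ref{tab:notation} lists the notation. There are agents $A$ and papers $P$. A \emph{qualification arc} $(a,p)\in E_A$ says that $a$ may review $p$, and an \emph{authorship arc} $(p,a)\in E_P$ says that $a$ wrote $p$. Papers without an author in $A$ are allowed. As in their positive results, nobody is qualified for her own paper. Throughout, $c,d\ge1$ and $z\ge2$ are integers.

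An assignment $E'\subseteq E_A$ is \emph{valid} if each agent reviews at most $c$ papers and each paper has exactly $d$ reviewers. A \emph{review cycle of length $i$} is a directed cycle in $E'\cup E_P$ with $i$ authorship arcs, and $E'$ is \emph{$z$-cycle-free} if it has no review cycle of length at most $z$.

\begin{center}\begin{minipage}{0.9\linewidth}
\textsc{[Weighted] Cycle-Free Reviewing}\\
\textbf{Input:} Sets $A,P,E_A,E_P$ and integers $c,d,z$ [and weights $w\colon E_A\to\{0,\dots,W\}$].\\
\textbf{Task:} Find a valid $z$-cycle-free assignment [of large total weight].
\end{minipage}\end{center}

\begin{table}[t]
\caption{Parameters of an instance.}\label{tab:notation}
\begin{tabularx}{\linewidth}{lX}
\toprule
Symbol & Meaning\\
\midrule
$n_A$, $n_P$ & number of agents and of papers\\
$\Delta_P^+$, $\Delta_A^-$ & largest number of authors of a paper and of papers of an author\\
$\delta_A^+$, $\bar\delta_A$ & minimum and average number of papers for which an agent is qualified\\
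$\delta_P^-$, $\bar\delta_P$ & minimum and average number of agents qualified for a paper\\
$K$, $k$, $L$ & the bounds defined in \eqref{eq:KL}\\
\bottomrule
\end{tabularx}
\end{table}

Theorem~5 of \citet{bbn} gives a solution in polynomial time if $cn_A\ge dn_P$, $\delta_A^+>2(\Delta_A^-d)^z+c$, $\delta_P^->2(\Delta_P^+c)^z+d$, and
\begin{equation}\label{eq:bbn}
n_P\le \delta_A^+-2(\Delta_A^-d)^z-c+\tfrac cd\bigl(\delta_P^--2(\Delta_P^+c)^z-d\bigr).
\end{equation}
(Its proof bounds two geometric sums and presupposes $\Delta_P^+c\ge2$ and $\Delta_A^-d\ge2$.) We work with
\begin{equation}\label{eq:KL}
K:=\sum_{i=2}^z(\Delta_P^+)^ic^{i-1},\qquad k:=K+d-1,\qquad L:=\sum_{i=1}^z(\Delta_A^-)^id^{i-1}.
\end{equation}
A \emph{veto set} is a set $F\subseteq E_A$ with at most $K$ arcs into each paper. An assignment is \emph{admissible} if it is $z$-cycle-free, each agent reviews at most $c$ papers, and each paper has \emph{at most} $d$ reviewers. An agent with exactly $c$ papers is \emph{full}. A paper $p$ \emph{reaches} an agent $a$ in $E'$ if $E'\cup E_P$ contains a directed walk from $p$ to $a$ with at most $z$ authorship arcs.

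\begin{lemma}\label{le:reach}
Let $E'$ be admissible and $(a,p)\in E_A$.
\begin{enumerate}
\item[(i)] The assignment $E'\cup\{(a,p)\}$ is $z$-cycle-free if and only if $p$ does not reach $a$ in $E'$.
\item[(ii)] Every paper reaches at most $K$ of the agents that are qualified for it.
\item[(iii)] Every agent is reached by at most $L$ papers.
\end{enumerate}
\end{lemma}
\begin{proof}
A review cycle of length at most $z$ in $E'\cup\{(a,p)\}$ must use $(a,p)$, and its remainder shows that $p$ reaches $a$. Conversely, a shortest walk from $p$ to $a$ is a path, and $(a,p)$ closes it to a cycle. This proves~(i). At most $\Delta_P^+(c\Delta_P^+)^{i-1}$ walks with exactly $i$ authorship arcs lead from a given paper to an agent. For $i=1$ they end in authors of this paper, who are not qualified for it. This proves~(ii). Counting walks backwards from an agent gives~(iii).
\end{proof}

We use two standard facts on network flows~\citep{schrijver}. Let $H\subseteq E_A$. A \emph{fractional assignment} in $H$ is a function $x\colon H\to[0,1]$ that sums to $d$ at each paper and to at most $c$ at each agent. First, every fractional assignment is a convex combination of valid assignments in $H$. Second, $H$ contains a valid assignment if and only if
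\begin{equation}\label{eq:cut}
d|S|\le c|T|+|H\cap((A\setminus T)\times S)|\qquad\text{for all }S\subseteq P,\ T\subseteq A.
\end{equation}

\section{No-Instances with Many Qualified Reviewers}\label{sec:negative}
In this section, we construct instances in which valid assignments are plentiful but none is cycle-free. They serve as benchmarks for the guarantees in Section~\ref{sec:positive}.

\subsection{Regular Qualifications}
We begin with an instance without spare capacity. It is the classical example of a regular graph without a $2$-factor.

\begin{proposition}\label{pr:regular}
For every odd $D\ge3$, there is a no-instance with $z=2$, $c=d=1$, and $\Delta_P^+=\Delta_A^-=1$ in which each agent is qualified for exactly $D$ papers and each paper has exactly $D$ qualified agents.
\end{proposition}
\begin{proof}
From the complete graph on $D+2$ vertices, delete two edges $uv,uv'$ and a perfect matching on the other $D-1$ vertices. Take $D$ copies of the result and join a new vertex $r$ to every copy of $u$. This graph is $D$-regular, and all edges at $r$ are bridges. Each vertex becomes an agent who is the only author of one paper and is qualified for the papers of her neighbors. A valid assignment is a permutation that maps each vertex to a neighbor. As $r$ lies on no cycle of the graph, its cycle in the permutation has length two.
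\end{proof}

\subsection{Spare Capacity and Almost No Conflicts}
Next, we allow twice the necessary capacity and no conflicts other than own papers. We need the following form of Janson's inequality~\citep{janson}. Let $Y$ be a random subset of a finite set, with elements chosen independently, and let $(Q_\alpha)$ be a finite family of nonempty subsets. Let $\mu:=\sum_\alpha\Pr[Q_\alpha\subseteq Y]$ and $\Lambda:=\sum\Pr[Q_\alpha\cup Q_{\alpha'}\subseteq Y]$, where the second sum runs over all ordered pairs with $Q_\alpha\cap Q_{\alpha'}\ne\emptyset$, including $\alpha=\alpha'$. Then $Y$ contains no $Q_\alpha$ with probability at most $\exp(-\mu^2/(2\Lambda))$.

\begin{theorem}\label{th:lower}
For every $z\ge2$ there are constants $C,\gamma>0$ with the following property. For all $c,d$ and all integers $\Delta\ge3$ with $\Delta\ge Cd\ln(c\Delta)$, there is a no-instance with
\[
\Delta_P^+\le\Delta,\qquad cn_A\ge2dn_P,\qquad n_A=\lfloor\gamma\Delta^zc^{z-1}/\ln(c\Delta)\rfloor,
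\]
in which each agent is qualified for all papers she did not write. This instance has a valid assignment even after deleting, for each paper, any set of at most $n_A/4$ qualification arcs.
\end{theorem}
\begin{proof}
Set $\gamma:=1/(4z(32z)^z)$, $C:=20z/\gamma$, and $\lambda:=\ln(c\Delta)\ge1$.

\paragraph{Construction.}
Take $n_A$ as in the statement and $n_P:=\lfloor cn_A/(2d)\rfloor$. Each agent is an author of each paper independently with probability $q:=\Delta/(2n_A)$. Let $m:=dn_P$ and $\rho:=mq$. We have $n_A\ge\gamma Cd\Delta-1\ge16zd\Delta$, and hence
\[
cn_A/4\le m\le cn_A/2,\qquad m\ge4zcd,\qquad \rho\ge c\Delta/8\ge1,\qquad n_A,n_P\le e^{z\lambda}.
\]
By the Chernoff bound, the probability that some paper has more than $\Delta$ authors is at most $n_Pe^{-\Delta/6}\le e^{(z-C/6)\lambda}<1/2$.

\paragraph{A fixed assignment.}
Fix $R\subseteq A\times P$ with $d$ pairs at each paper and at most $c$ pairs at each agent, so $|R|=m$. A \emph{candidate} $\alpha$ is a sequence $(a_1,p_1),\dots,(a_z,p_z)$ of pairs from $R$ with distinct agents and distinct papers. Let $Q_\alpha$ consist of the $z$ pairs $(p_i,a_{i+1})$, with indices modulo $z$. If $Q_\alpha\subseteq E_P$, then $R$ has a review cycle of length $z$. There are at least $(m-z(c+d))^z\ge(m/2)^z$ candidates, so $\mu\ge(\rho/2)^z$.

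To bound $\Lambda$, fix $\alpha$ and consider a candidate $\alpha'=((a_i',p_i'))_i$ with $Q_\alpha\cap Q_{\alpha'}\neq\emptyset$. Let $J$ be the set of indices $i$ with $(p'_i,a'_{i+1})\in Q_\alpha$, and let $j:=|J|$. There are at most $(2z)^z$ ways to choose $J$ and these $j$ pairs. If $j=z$, this determines $\alpha'$. Otherwise, $J$ consists of $t\ge1$ maximal cyclic intervals. The pair $(a'_i,p'_i)$ is determined if $i-1,i\in J$. It has at most $d$ possible values if only $i\in J$, at most $c$ if only $i-1\in J$, and at most $m$ if neither index is in $J$. The last three cases occur $t$, $t$, and $z-j-t$ times. Thus, there are at most $(cd)^tm^{z-j-t}\le m^{z-j}cd/m$ choices for $\alpha'$. Given $Q_\alpha\subseteq E_P$, each of them has $Q_{\alpha'}\subseteq E_P$ with probability $q^{z-j}$. It follows that
\[
\Lambda\le\mu(2z)^z\max\{1,\rho^{z-1}cd/m\},\qquad\text{so}\qquad
\frac{\mu^2}{2\Lambda}\ge\frac{\min\{\rho^z,\rho m/(cd)\}}{2(4z)^z}.
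\]
From $m\le\gamma(c\Delta)^z/(2\lambda)$ we get $\rho^z\ge2m\lambda/(8^z\gamma)=8z(4z)^zm\lambda$. Moreover, $\rho m/(cd)\ge m\Delta/(8d)\ge Cm\lambda/8\ge8z(4z)^zm\lambda$. Hence, $R$ is $z$-cycle-free with probability at most $e^{-4zm\lambda}$.

\paragraph{All assignments.}
There are at most $n_A^m\le e^{zm\lambda}$ choices for $R$, so the probability that one of them is $z$-cycle-free is below $1/2$. Therefore, some outcome is a no-instance with $\Delta_P^+\le\Delta$.

After the deletions from the statement, each paper keeps at least $3n_A/4-\Delta\ge n_A/2+d$ qualified agents. If we assign reviews one by one, then at most $m/c\le n_A/2$ agents are full at any time. So we can always continue until the assignment is valid.
\end{proof}

As $K\le2\Delta^zc^{z-1}$, these instances withstand $\Omega(K/\log(c\Delta))$ vetoes per paper for fixed $z$.

\section{Polynomial-Time Guarantees}\label{sec:positive}
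We now show that withstanding $K$ vetoes per paper is enough. By Lemma~\ref{le:reach}, a paper that lacks a reviewer is barred from at most $K$ agents, whatever the current admissible assignment is. The difficulty is that the remaining agents may be full, and that each reassignment changes which agents are barred. Both of our algorithms therefore move one review at a time and keep the assignment admissible throughout.

\subsection{An Auction with Vetoes}\label{sec:auction}
Our main result reads as follows.

\begin{theorem}\label{th:main}
Algorithm~\ref{alg:auction} runs in time polynomial in the input size and $W$. It computes a veto set $F$ and either
\begin{enumerate}
\item[(a)] returns a valid $z$-cycle-free assignment $E'\subseteq E_A\setminus F$ that has maximum weight among all valid assignments in $E_A\setminus F$, cycle-free or not, or
\item[(b)] correctly reports that $E_A\setminus F$ contains no valid assignment.
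\end{enumerate}
In particular, if every veto set leaves a valid assignment of weight at least $\omega$, then the algorithm finds a valid $z$-cycle-free assignment of weight at least $\omega$.
\end{theorem}

In the unweighted case we take $W=0$, and the running time is polynomial. We may assume $c\le n_P$ and $d\le n_A$: lowering $c$ to $n_P$ does not change the valid assignments, and for $d>n_A$ there are none.

In the algorithm, papers bid for agents. Agent $a$ counts the bids she has received in $h(a)$ and keeps the papers of the last $c$ bids. Her \emph{price} and her \emph{value} for a paper $p$ are
\[
\pi(a):=\varepsilon\lfloor h(a)/c\rfloor\qquad\text{and}\qquad v(a,p):=w(a,p)-\pi(a).
\]
Dummy agents of very low weight ensure that a bid is always possible. They author nothing, so no paper reaches them and $K$ is unchanged. We keep writing $E_A$ for the original qualification arcs.

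\begin{algorithm}[t]
\caption{An auction computing a veto set $F$ and an assignment $E'$.}\label{alg:auction}
$\varepsilon\gets1/(dn_P+1)$; $M\gets dn_PW+1$; $E'\gets\emptyset$\;
for each paper $p$, add $d$ dummy agents qualified only for $p$, with weight $-M$\;
$h(a)\gets0$ for all agents $a$\;
\While{some paper $p$ has fewer than $d$ reviewers}{
among the agents qualified for $p$ that do not review $p$ and are not reached by $p$ in $E'$, choose an agent $a$ maximizing $v(a,p)$\label{li:choose}\;
$\tau(a,p)\gets v(a,p)$; $E'\gets E'\cup\{(a,p)\}$\label{li:insert}\;
$h(a)\gets h(a)+1$\label{li:price}\;
\lIf{$a$ reviews $c+1$ papers}{remove the oldest arc of $a$ from $E'$\label{li:remove}}
}
\lForEach{paper $p$}{$\tau_p\gets\min\{\tau(a,p)\mid(a,p)\in E'\}$}
$F\gets\{(a,p)\in E_A\setminus E'\mid v(a,p)>\tau_p\}$\;
\leIf{$E'$ uses no dummy agent}{\textbf{return} $F$ and $E'$}{\textbf{return} $F$ and report (b)}
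\end{algorithm}

We first check that the auction ends.

\begin{lemma}\label{le:terminate}
After each iteration, $E'$ is admissible. The number of iterations is polynomial in the input size and $W$.
\end{lemma}
\begin{proof}
Line~\ref{li:insert} preserves $z$-cycle freeness by Lemma~\ref{le:reach}(i), and Line~\ref{li:remove} restores the capacity bound. A dummy agent never loses her paper, because no other paper can bid for her. So if $p$ has fewer than $d$ reviewers, then one of its dummy agents has not received a bid. She is eligible in Line~\ref{li:choose} and has value $-M$. Thus, an agent is chosen only while her price is at most $W+M$, and each of the $n_A+dn_P$ agents receives at most $c((W+M)/\varepsilon+1)$ bids.
\end{proof}

The next lemma is the central step. Over time, a paper may be barred from many different agents. Still, only $K$ of them can look better at the end than its worst accepted bid.

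\begin{lemma}\label{le:veto}
The set $F$ is a veto set.
\end{lemma}
\begin{proof}
At any time, let $r(p)$ be the number of reviewers of $p$. For $(a,p)\in E'$, let $X(a,p)$ be the set of agents $b$ that are qualified for $p$, do not review $p$, and satisfy $v(b,p)>\tau(a,p)$. We show that
\begin{equation}\label{eq:inv}
|X(a,p)|\le K+d-r(p)\qquad\text{for all }(a,p)\in E'
\end{equation}
is preserved by each of Lines~\ref{li:insert}, \ref{li:price}, and~\ref{li:remove}.

Suppose that Line~\ref{li:insert} inserts $(a,p)$. This only affects the inequalities for paper $p$, and afterwards $r(p)\le d$. By the choice of $a$, all agents in $X(a,p)$ were reached by $p$ before the insertion. So $|X(a,p)|\le K$ by Lemma~\ref{le:reach}(ii). Now let $a'$ be another reviewer of $p$. If $|X(a',p)|\le K$ before the insertion, then this remains true. Otherwise, $X(a',p)$ contained an agent not reached by $p$, who was eligible in Line~\ref{li:choose}. Hence, $v(a,p)>\tau(a',p)$, that is, $a$ belonged to $X(a',p)$. The insertion removes her from this set, so both sides of \eqref{eq:inv} drop by one.

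Line~\ref{li:price} can only lower values and thus only shrinks the sets $X$. If Line~\ref{li:remove} removes an arc into a paper $p'$, then for each remaining reviewer of $p'$ the right side of \eqref{eq:inv} grows by one and the left side by at most one.

At the end, $r(p)=d$ for all $p$. Applying \eqref{eq:inv} to a reviewer $a$ with $\tau(a,p)=\tau_p$ shows that $F$ has at most $K$ arcs into $p$.
\end{proof}

It remains to compare weights.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Each iteration needs one breadth-first search, so Lemma~\ref{le:terminate} gives the running time. Consider the final state, and let $E^*\subseteq E_A\setminus F$ be any valid assignment.

Let $(a,p)\in E'$. Since $\tau(a,p)$ was last recorded, $h(a)$ has grown by at most $c$, as otherwise the arc would have been removed. So $\pi(a)$ has grown by at most $\varepsilon$, and $v(a,p)\ge\tau_p-\varepsilon$. On the other hand, $v(b,p)\le\tau_p$ for all $(b,p)\in E^*\setminus E'$ by the definition of $F$. Each paper has equally many arcs in $E'\setminus E^*$ and in $E^*\setminus E'$. Therefore,
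\[
\sum_{e\in E'}v(e)\ge\sum_{e\in E^*}v(e)-\varepsilon dn_P.
\]
An agent with a positive price has received at least $c$ bids and is full in $E'$. Hence,
\[
\sum_{(a,p)\in E'}\pi(a)=c\sum_a\pi(a)\ge\sum_{(a,p)\in E^*}\pi(a).
\]
Adding both inequalities gives $w(E')>w(E^*)-1$. As weights are integers, $w(E')\ge w(E^*)\ge0$.

If $E'$ uses a dummy agent, then $w(E')\le dn_PW-M<0$. So $E^*$ cannot exist, and (b) holds. Otherwise, $E'$ is valid and $z$-cycle-free by Lemma~\ref{le:terminate} and is disjoint from $F$, so (a) holds. In both cases, $F$ is a veto set by Lemma~\ref{le:veto}.
\end{proof}

\subsection{Sparse Graphs, Weights, and Average Degrees}\label{sec:conseq}
To apply Theorem~\ref{th:main}, we only have to reason about ordinary assignments. We start with a degree condition in which $n_A$ and $n_P$ do not appear.

\begin{corollary}\label{cor:sparse}
Let $D\ge d$ be an integer. If some $H\subseteq E_A$ has at least $D+K$ arcs at each paper and at most $cD/d$ arcs at each agent, then a valid $z$-cycle-free assignment exists and can be found in polynomial time.
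\end{corollary}
\begin{proof}
Given a veto set $F$, choose $D$ arcs of $H\setminus F$ at each paper and give each of them the value $d/D$. This is a fractional assignment, so $E_A\setminus F$ contains a valid assignment.
\end{proof}

In the setting of Proposition~\ref{pr:regular} we have $K=1$. There, $D+1$ qualified agents per paper suffice and $D$ do not, so the corollary is exactly tight.

Next, we round fractional assignments with bounded entries, as used by \citet{jecmen}. For the second part we follow the idea of \citet{carr} to obtain a convex decomposition from an optimization algorithm. We use the multiplicative weights method~\citep{fs} in the following form. Consider a matrix with $N$ rows and entries in $[-1,1]$. Suppose that for each distribution on the rows we can find a column whose expected entry is at most $\xi/2$. Then $O(\xi^{-2}\log(2N))$ such calls yield a list of columns whose average is at most $\xi$ in every row.

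\begin{corollary}\label{cor:round}
Let $0<\eta<1$. Let $x$ be a fractional assignment that sums to at most $(1-\eta)c$ at each agent and satisfies $x(e)\le1-\eta$ and $Kx(e)\le\eta d$ for all $e\in E_A$.
\begin{enumerate}
\item[(i)] Algorithm~\ref{alg:auction} returns a valid $z$-cycle-free assignment of weight at least $\sum_ew(e)x(e)-\eta dn_PW$.
\item[(ii)] For $0<\xi<1$, one can compute in time polynomial in the input size and $1/\xi$ a distribution over valid $z$-cycle-free assignments that uses each arc $e$ with probability at most $x(e)/(1-\eta)+\xi$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $F$ be a veto set. At each paper, the arcs of $F$ carry a total $x$-value of at most $\eta d$. Set these arcs to zero and scale the other arcs of the paper so that they again sum to $d$. The result $x_F$ satisfies $x(e)\le x_F(e)\le x(e)/(1-\eta)$ for $e\notin F$, so it is a fractional assignment in $E_A\setminus F$. By Theorem~\ref{th:main}, the algorithm returns $F$ and $E'$ with $w(E')\ge\sum_ew(e)x_F(e)$. This implies~(i).

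For (ii), let $y$ be a distribution on $E_A$. Run the algorithm with $W:=\lceil2|E_A|/\xi\rceil$ and $w(e):=W-\lfloor Wy(e)\rfloor$. Since $|E'|=dn_P=\sum_ex_F(e)$, the inequality above becomes $\sum_{e\in E'}\lfloor Wy(e)\rfloor\le\sum_e\lfloor Wy(e)\rfloor x_F(e)$. Thus,
\[
\sum_{e\in E'}y(e)\le\sum_ey(e)\frac{x(e)}{1-\eta}+\frac\xi2.
\]
Now apply multiplicative weights to the matrix with a row for each arc $e$, a column for each valid $z$-cycle-free assignment $E'$, and entries $\mathbf 1[e\in E']-x(e)/(1-\eta)$.
\end{proof}

We turn to average degrees. A set $T\subseteq A$ \emph{traps} a paper if at most $k=K+d-1$ agents outside $T$ are qualified for it. Let $S(T)$ be the set of papers trapped by $T$.

\begin{corollary}\label{cor:avg}
Let $k<\delta\le\delta_P^-$. If
\[
\bar\delta_P\ge\frac dc\,n_P+k\qquad\text{and}\qquad n_P\le\bar\delta_A+\frac cd(\delta-k)\Bigl(1-\frac{\delta}{n_A}\Bigr),
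\]
then a valid $z$-cycle-free assignment exists and can be found in polynomial time.
\end{corollary}
\begin{proof}
Suppose that a veto set $F$ leaves no valid assignment. Then some $S$ and $T$ violate \eqref{eq:cut} for $H=E_A\setminus F$. Each paper in $S\setminus S(T)$ contributes at least $d$ to the right side of \eqref{eq:cut}, so $d|S(T)|>c|T|$. In particular, $S(T)\neq\emptyset$, and $t:=|T|$ satisfies
\[
\delta-k\le t<dn_P/c\le n_A-k.
\]
Let $\nu:=n_An_P-|E_A|$ be the number of unqualified pairs. Each trapped paper belongs to at least $n_A-k-t>0$ of them. As $t(n_A-k-t)$ is concave in $t$,
\[
\nu>\frac cd\,t(n_A-k-t)\ge\min\Bigl\{\frac cd(\delta-k)(n_A-\delta),\ n_P\Bigl(n_A-k-\frac dc\,n_P\Bigr)\Bigr\}.
\]
However, $\nu=n_A(n_P-\bar\delta_A)=n_P(n_A-\bar\delta_P)$, so by our assumptions $\nu$ is at most both terms of the minimum. This contradiction lets us apply Theorem~\ref{th:main}.
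\end{proof}

Both inequalities are best possible up to the terms $k$ and rounding, even if no paper has an author. For the first, let $\lceil dn_P/c\rceil-1$ agents be qualified for all papers and the others for none. For the second, let $s:=\lfloor c\delta/d\rfloor+1\le n_P$ papers have the same $\delta$ qualified agents, and let all agents be qualified for all other papers. Then $n_P=\bar\delta_A+s(1-\delta/n_A)$. Neither instance has a valid assignment.

The second example also shows that the literal version of the question of \citet{bbn} has a negative answer. With $cn_A=dn_P$, $\delta=n_A/2$, and $n_A$ large, it satisfies their conditions with $\bar\delta_A$ in place of $\delta_A^+$. With $\delta=0$, it shows that some minimum degree for papers is indispensable.

\subsection{Instances without Spare Capacity}\label{sec:tight}
If $cn_A=dn_P$ and $K\ge1$, then all papers can veto the same agent, and Theorem~\ref{th:main} guarantees no solution. By Proposition~\ref{pr:regular}, some further assumption is needed here. We use a Hall-type condition that requires a surplus of $L$ for small sets and is weaker for large sets.

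\begin{theorem}\label{th:tight}
Suppose that $cn_A\ge dn_P$ and that every $T\subseteq A$ with $S(T)\ne\emptyset$ satisfies
\begin{equation}\label{eq:hall}
\frac cd\,|T|\ge L+\min\{|S(T)|,\ n_P-\delta_A^++c-1\}.
\end{equation}
Then a valid $z$-cycle-free assignment exists and can be found in polynomial time.
\end{theorem}
\begin{proof}
Starting from the empty assignment, it suffices to enlarge any admissible assignment $E'$ that is not valid by one arc in polynomial time. Let $p_0$ be a paper with fewer than $d$ reviewers. As $cn_A\ge dn_P$, some agent $a^*$ is not full. Let $B$ be the set of papers that reach $a^*$ in $E'$; we have $|B|\le L$. Our plan is to pass the missing review from paper to paper, avoiding $B$, until $a^*$ or another agent who is not full can take it.

\paragraph{Step 1: Leaving $B$.}
Suppose that $p_0\in B$. Let $T_0$ be the set of agents that are qualified for $p_0$, do not review it, and are not reached by it. By Lemma~\ref{le:reach}(ii), $T_0$ traps $p_0$, so $c|T_0|\ge dL$ by \eqref{eq:hall}. If some agent of $T_0$ is not full, then we assign her to $p_0$ and are done. Otherwise, as the papers in $B$ have fewer than $dL$ reviews in total, some $a_1\in T_0$ reviews a paper $p_1\notin B$. We replace $(a_1,p_1)$ by $(a_1,p_0)$, which keeps the assignment admissible.

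We claim that $p_1$ does not reach $a^*$ afterwards. Since $p_1\notin B$, a walk witnessing the contrary would use $(a_1,p_0)$. Its part before the first such use would show that $p_1$ reaches $a_1$ in $E'$. As $(a_1,p_1)\in E'$, this contradicts Lemma~\ref{le:reach}(i). So after updating $E'$ and $B$ and renaming $p_1$ to $p_0$, we may assume $p_0\notin B$.

\paragraph{Step 2: Marking.}
Let $Z:=\{p\in P\setminus B\mid(a^*,p)\in E_A\setminus E'\}$. Then $|Z|\ge\delta_A^+-L-(c-1)$. We first mark all papers in $Z$ and all agents that are not full. Then we apply the following rules, one vertex at a time, as long as possible:
\begin{itemize}
\item mark an agent who reviews a marked paper in $E'$;
\item mark a paper outside $B$ for which at least $K+d$ marked agents are qualified.
\end{itemize}
We claim that $p_0$ gets marked. Suppose not, and let $T$ and $U$ be the sets of unmarked agents and papers. All agents in $T$ are full and review only papers in $U$, and $p_0\in U$ lacks a review. Hence, $c|T|<d|U|$. Moreover, $p_0\in U\setminus B\subseteq S(T)$ and $U\subseteq P\setminus Z$. So $S(T)\neq\emptyset$ and $|U|$ is at most the right side of \eqref{eq:hall}, a contradiction.

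\paragraph{Step 3: Passing on the missing review.}
We maintain an admissible assignment $E''$ with $|E''|=|E'|$ and a marked paper $p$ with fewer than $d$ reviewers in $E''$. Initially, $E''=E'$ and $p=p_0$.

If $p\notin Z$, then $K+d$ agents qualified for $p$ were marked before $p$. At most $d-1$ of them review $p$, and at most $K$ are reached by $p$ in the \emph{current} assignment $E''$. We choose another one of them, $a$, and add $(a,p)$ to $E''$. If $a$ is not full in $E'$, then we are done. Otherwise, $a$ was marked because of an arc $(a,p')\in E'$ whose paper $p'$ was marked before $a$. We remove this arc and continue with $p'$. Since marking times strictly decrease, no vertex is visited twice. In particular, the arcs of $a$ were unchanged before her visit, and the process ends.

If $p\in Z$, then we add $(a^*,p)$. Agent $a^*$ has not been visited, as we would have stopped there. So she is not full and does not review $p$. It remains to show that $p$ does not reach $a^*$ in $E''$. Since $p\notin B$, a walk witnessing the contrary would use an arc of $E''\setminus E'$. The last such arc would end in a paper that reaches $a^*$ in $E'$, that is, in a paper of $B$. But all new arcs end in marked papers, and no paper of $B$ is marked. Thus, the enlarged assignment is admissible.
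\end{proof}

In terms of degrees, Theorem~\ref{th:tight} allows some papers to have few qualified agents.

\begin{corollary}\label{cor:sequence}
Let $cn_A\ge dn_P$, and let $g_1\le\dots\le g_{n_P}$ be the numbers of qualified agents of the papers. If
\[
g_i\ge k+\frac dc\bigl(L+\min\{i,\ n_P-\delta_A^++c-1\}\bigr)\qquad\text{for all }i,
\]
then a valid $z$-cycle-free assignment can be found in polynomial time. In particular, this holds if
\begin{equation}\label{eq:ours}
n_P\le\delta_A^+-L-(c-1)+\frac cd\bigl(\delta_P^--K-(d-1)\bigr).
\end{equation}
\end{corollary}
\begin{proof}
If $T$ traps $i\ge1$ papers, then one of them has at least $g_i$ qualified agents. So $|T|\ge g_i-k$, and \eqref{eq:hall} follows.
\end{proof}

For $\Delta_P^+c\ge2$ and $\Delta_A^-d\ge2$, we have $K<2(\Delta_P^+c)^z/c$ and $L<2(\Delta_A^-d)^z/d$. Hence, \eqref{eq:bbn} implies \eqref{eq:ours}, and the two exponential error terms shrink by factors of more than $c$ and $d$, respectively.

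For illustration, take the AAAI'22 parameters used by \citet{bbn}: $n_A\ge n_P=9251$, $\Delta_P^+=\Delta_A^-=10$, $c=6$, $d=3$, and $z=2$. Then $K=600$ and $L=310$. If both minimum degrees equal $\delta$, then \eqref{eq:bbn} requires $\delta\ge8488$, while \eqref{eq:ours} requires $\delta\ge3590$. By Corollary~\ref{cor:sparse}, it also suffices that each paper has at least $1200$ qualified agents and each agent is qualified for at most $1200$ papers. The latter remains true for any number of submissions and any number of papers per author.

\section{Conclusion}
We showed that excluding short review cycles costs at most $K$ vetoes per paper, with respect to both feasibility and weight. This reduces guarantees for \cfr{} to statements about ordinary assignments, and for fixed $z$ no guarantee of this kind can lower $K$ by more than a logarithmic factor.

Several questions remain. Is the logarithmic gap between Theorems~\ref{th:lower} and~\ref{th:main} necessary, and what is the right bound if $z$ grows while $\Delta_P^+$ stays small? Can the running time in Theorem~\ref{th:main} be made polynomial in $\log W$? Finally, our bounds are worst-case bounds, and we have not tested the auction on conference data. Since it never uses the value of $K$, it can be run on any instance, and it would be interesting to see how many vetoes it needs in practice.

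\end{document}
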